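\documentclass[12pt]{article}

\usepackage{mathtools,amssymb,amsthm,fullpage,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\sa}{\textnormal{sa}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\newcommand{\gradc}{\operatorname{\mathring{grad}}}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmABC}{Theorem}
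\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\setenumerate[1]{nolistsep}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Classification and optimal comparison of\\ nonlocal $H$-topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonlocal $H$-convergence depends on the choice of an orthogonal projection. Waurick showed that a finite-dimensional space of harmonic fields causes no ambiguity. We prove that two projections induce the same topology on uniformly coercive coefficients if and only if their difference is compact. Hence, for every open subset of $\R^3$, the nonlocal $H$-topologies correspond to the projections in the Calkin algebra of the harmonic Dirichlet fields. For two arbitrary projections we compute the largest possible distance between the two limits of one sequence, as a function of the essential norm of their difference. We also characterise all pairs of limits. For selfadjoint coefficients they are the solutions of two explicit operator inequalities. Without coercivity, convergence of sequences is preserved exactly by compact perturbations of the projection, and the topology exactly by perturbations of finite rank.
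\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{s:int}

In electrostatics, a material enters the equations through the law $J=aE$ between the electric field $E$ and the displacement $J$. For a classical composite, $a$ is multiplication by a matrix-valued function, and the passage to an effective material is described by the $H$-convergence of Murat and Tartar \cite{MT}. For a medium with nonlocal response, $a$ is a general bounded operator, and the corresponding notion is Waurick's nonlocal $H$-convergence \cite{W18}. Its definition involves an orthogonal decomposition of the space of fields. On a domain with harmonic fields there are several natural decompositions. This article determines when the choice matters, and by how much.

Let $\cH$ be a separable, infinite-dimensional Hilbert space, let $0<\alpha<\beta$, and put
\[
 \cM(\alpha,\beta)=\cM(\alpha,\beta;\cH)\coloneqq\{a\in\cB(\cH);\ \Re a\geq\alpha,\ \Re a^{-1}\geq1/\beta\}.
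\]
The subset of selfadjoint operators is $\cM_\sa(\alpha,\beta)=\{a=a^*;\ \alpha\leq a\leq\beta\}$. Given an orthogonal projection $P$, write $a=(a_{jk})_{j,k\in\{0,1\}}$ according to $\cH=\ran(P)\oplus\ker(P)$. Let $\cM(P)$ be the set of $a\in\cB(\cH)$ for which $a$ and $a_{00}$ are invertible. It contains $\cM(\alpha,\beta)$. The \textbf{Schur topology} $\tau_P$ is the coarsest topology on $\cM(P)$ for which
\begin{equation}\label{eq:four}
 a_{00}^{-1},\qquad a_{00}^{-1}a_{01},\qquad a_{10}a_{00}^{-1},\qquad a_{11}-a_{10}a_{00}^{-1}a_{01}
\end{equation}
are continuous functions of $a$ with respect to the weak operator topology.

For a non-empty open set $\Omega\subseteq\R^3$, let $\gradc$ be the gradient on $H_0^1(\Omega)$, and let $\dive$ and $\curl$ have their maximal $L_2$-domains. Then
\[
 L_2(\Omega)^3=\fg\oplus\cH_D(\Omega)\oplus\fc,\qquad
 \fg\coloneqq\overline{\ran}(\gradc),\quad \fc\coloneqq\overline{\ran}(\curl),
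\]
where $\cH_D(\Omega)=\ker(\dive)\cap\ker(\curl^*)$ is the space of harmonic Dirichlet fields. We denote the three projections by $\pi_\fg$, $\pi_D$ and $\pi_\fc$. The \textbf{nonlocal $H$-topologies} of $\Omega$ are the members of
\[
 \fT\coloneqq\{\tau_P|_{\cM(\alpha,\beta)};\ P=\pi_\fg+R,\ R\text{ an orthogonal projection in }\cH_D(\Omega)\}.
\]
The main theorem of \cite{W22} states that $\fT$ is a singleton if $\gradc$ and $\curl$ have closed ranges and $\dim\cH_D(\Omega)<\infty$. It rests on the invariance of the topology under a finite-dimensional enlargement of $\ran(P)$, see \cite[Theorem 5.8]{W22}. When $\dim\cH_D(\Omega)=\infty$, an infinite family of incomparable topologies is constructed in \cite[Examples 5.3 and 6.1]{W22}. Our first result decides the question for every pair of projections.

\begin{thmABC}[classification of nonlocal $H$-topologies]\label{thm:A}
(a) Let $P,Q$ be orthogonal projections in $\cH$. Then $\tau_P$ and $\tau_Q$ coincide on $\cM(\alpha,\beta)$ if and only if $P-Q$ is compact. Otherwise they are incomparable. The same holds on $\cM_\sa(\alpha,\beta)$.

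(b) Let $\Omega\subseteq\R^3$ be non-empty and open. Sending $\tau_{\pi_\fg+R}$ to the class of $R$ modulo compact operators defines a bijection from $\fT$ onto the set of projections in the Calkin algebra of $\cH_D(\Omega)$. The set $\fT$ is a singleton if $\dim\cH_D(\Omega)<\infty$, and has the cardinality of the continuum otherwise.
\end{thmABC}

When the topologies differ, one sequence of materials can have two effective coefficients. We therefore consider the set of \textbf{pairs of limits}
\[
 \cL(P,Q)\coloneqq\{(a,b)\in\cM(\alpha,\beta)^2;\ \exists (a_n)_n\text{ in }\cM(\alpha,\beta)\colon a_n\to a\text{ in }\tau_P,\ a_n\to b\text{ in }\tau_Q\}.
\]
The set $\cL_\sa(P,Q)$ is defined in the same way with $\cM_\sa(\alpha,\beta)$. The essential norm of an operator is its distance from the compact operators.

\begin{thmABC}[optimal distance of the limits]\label{thm:B}
Let $P,Q$ be orthogonal projections in $\cH$ and let $\delta\in[0,1]$ be the essential norm of $P-Q$. Then
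\[
 \max_{(a,b)\in\cL(P,Q)}\|a-b\|=\Delta(\delta)\coloneqq
 2\delta\max_{\alpha\leq z\leq\beta}\sqrt{\frac{z(z-\alpha)(\beta-z)}{\alpha+\delta^2(z-\alpha)}}.
\]
\end{thmABC}

The maximum is attained for each individual pair $P,Q$. We have
\[
 (\beta-\alpha)\delta\leq\Delta(\delta)\leq\sqrt{\beta/\alpha}\,(\beta-\alpha)\delta,\qquad \Delta(1)=\beta-\alpha.
\]
If $\dim\cH_D(\Omega)=\infty$, every $\delta\in[0,1]$ occurs within $\fT$.

Next we describe the set $\cL(P,Q)$ itself. Put
\[
 \Sigma=\Sigma(P,Q)\coloneqq\sigma_{\textnormal{ess}}(P-Q)\cup\{0\},\qquad
 \delta_+\coloneqq\max\Sigma,\quad\delta_-\coloneqq-\min\Sigma,
\]
so that $\delta=\max\{\delta_+,\delta_-\}$. If $p$ is an orthogonal projection in a further Hilbert space $\cK$ and $A\in\cM(\alpha,\beta;\cH\oplus\cK)$, we use the Schur complement
\begin{equation}\label{eq:Ap}
 A/p\coloneqq A_{\cH\cH}-A_{\cH\cK}\,p\,(pA_{\cK\cK}p+1-p)^{-1}p\,A_{\cK\cH}\in\cB(\cH).
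\end{equation}
For $s\in[0,1]$ define $\kappa(s)\geq1$ and $\phi_s\colon[\alpha,\beta]\to[\alpha,\beta]$ by
\begin{equation}\label{eq:kappa}
 \kappa(s)+\frac1{\kappa(s)}=2+s^2\frac{(\beta-\alpha)^2}{\alpha\beta},\qquad
 \phi_s(z)\coloneqq\frac{\alpha(\beta-z)+\kappa(s)\beta(z-\alpha)}{\beta-z+\kappa(s)(z-\alpha)}.
\end{equation}
Thus $\kappa(1)=\beta/\alpha$, $\phi_0(z)=z$ and $\phi_1(z)=\alpha+\beta-\alpha\beta/z$.

\begin{thmABC}[all pairs of limits]\label{thm:C}
Let $P,Q,P',Q'$ be orthogonal projections in $\cH$.

(a) The set $\cL(P,Q)$ consists exactly of the pairs $(A/p,A/q)$, where $p,q$ are orthogonal projections in a separable Hilbert space $\cK$ with $\sigma(p-q)\subseteq\Sigma(P,Q)$, and $A\in\cM(\alpha,\beta;\cH\oplus\cK)$.

(b) $\cL(P,Q)\subseteq\cL(P',Q')$ if and only if $\Sigma(P,Q)\subseteq\Sigma(P',Q')$.

(c) For $a,b\in\cM_\sa(\alpha,\beta)$ we have
\[
 (a,b)\in\cL_\sa(P,Q)\iff b\leq\phi_{\delta_+}(a)\ \text{ and }\ a\leq\phi_{\delta_-}(b).
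\]
\end{thmABC}

So the limits of selfadjoint sequences depend only on the two endpoints of $\Sigma$, whereas the limits of general sequences determine the whole of $\Sigma$.

The invariance result \cite[Theorem 5.8]{W22} also covers coefficients that are not coercive. It compares nested subspaces of finite relative codimension, and only along bounded nets. Without coercivity there turn out to be two different thresholds.

\begin{thmABC}[classification without coercivity]\label{thm:D}
Let $P,Q$ be orthogonal projections in $\cH$. On $\cM(P)\cap\cM(Q)$, the topologies $\tau_P$ and $\tau_Q$
\begin{enumerate}
\item[(a)] have the same convergent sequences, with the same limits, if and only if $P-Q$ is compact;
\item[(b)] are equal if and only if $P-Q$ has finite rank.
\end{enumerate}
\end{thmABC}

As an application, we show that the homogenisation theorem for electrostatics from \cite{W22} holds for a member of $\fT$ exactly when $\dim\cH_D(\Omega)<\infty$.

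We briefly review related work. The Schur topology was developed in \cite{W18,NW,W22}; see \cite{BW} for an introduction. It has been applied to evolutionary equations \cite{BSW23,BFSW}, to fractional diffusion \cite{BBCEJW} and to nonlinear electrostatics \cite{BSW26}. Dirichlet and Neumann conditions are known to give different nonlocal topologies, see \cite[Section 3]{W19}. Buchinger, Porfido and Waurick \cite{BPW} proved that the Schur topology of the Dirichlet gradient restricts to local $H$-convergence on every bounded open subset of $\R^d$. Their result concerns multiplication operators. For general coefficients we are not aware of an earlier necessary and sufficient condition for two Schur topologies to agree, nor of a quantitative comparison.

Several of our tools are classical. Correctors, and testing with the correctors of the adjoint, come from \cite{MT}. We use Halmos' theorem on two subspaces \cite{Hal} and Calkin's representation on weakly null sequences \cite{Cal}. Effective coefficients appear as Schur complements in the abstract theory of composites \cite{Mil}. Lemma \ref{lem:var} is a variational principle of Hashin--Shtrikman type, see \cite{Mil}, and an instance of the formula for shorted operators \cite{AT}. For $P=1$ and $Q=0$, the necessity of the inequalities in Theorem \ref{thm:C}(c) is familiar from the operator Kantorovich inequality, see \cite{Mos}.

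Section \ref{s:schur} collects basic facts on the Schur topology. Theorems \ref{thm:A} and \ref{thm:D} are proved in Section \ref{s:comp}. Section \ref{s:proj} contains two lemmas on pairs of projections. These lead to Theorem \ref{thm:C} in Sections \ref{s:lim} and \ref{s:sa}, and to Theorem \ref{thm:B} in Section \ref{s:dist}. Examples and the application to electrostatics follow in Section \ref{s:ex}.

The scalar field is $\K\in\{\R,\C\}$, and scalar products are linear in the second entry. All projections are orthogonal, and $P^\bot\coloneqq1-P$. Throughout, $P$ and $Q$ are projections in $\cH$, and
\[
 D\coloneqq P-Q,\qquad t\coloneqq\sqrt{\alpha(\beta-\alpha)}.
\]

\section{The Schur topology and correctors}\label{s:schur}

The two results of this section are essentially known, see \cite[Sections 5 and 6]{W18} and \cite[Section 3]{BSW26}. We include proofs, because we need them for arbitrary projections.

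An operator $a\in\cB(\cH)$ belongs to $\cM(\alpha,\beta)$ if and only if all pairs $(E,J)=(E,aE)$ satisfy
\begin{equation}\label{eq:coer}
 \Re\ip EJ\geq\alpha\|E\|^2\quad\text{and}\quad\Re\ip EJ\geq\beta^{-1}\|J\|^2.
\end{equation}
The class is preserved by adjoints, by compressions to closed subspaces and by orthogonal sums. The operator $Pa+P^\bot$ is invertible if and only if $a_{00}$ is. For $a\in\cM(P)$ we may therefore define
\begin{equation}\label{eq:S}
 S_P(a)\coloneqq(P+P^\bot a)(Pa+P^\bot)^{-1}
 =\begin{pmatrix}a_{00}^{-1}&-a_{00}^{-1}a_{01}\\ a_{10}a_{00}^{-1}&a_{11}-a_{10}a_{00}^{-1}a_{01}\end{pmatrix}.
\end{equation}
For all $E,J\in\cH$ we have
\begin{equation}\label{eq:graph}
 J=aE\iff S_P(a)(PJ+P^\bot E)=PE+P^\bot J.
\end{equation}
Hence $S_P$ is injective. By \eqref{eq:four}, it is a homeomorphism from $(\cM(P),\tau_P)$ onto its image with the weak operator topology. If $a\in\cM(\alpha,\beta)$, $J=aE$ and $h=PJ+P^\bot E$, then
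\[
 \|h\|^2+\|S_P(a)h\|^2=\|E\|^2+\|J\|^2\leq(\alpha^{-1}+\beta)\Re\ip EJ=(\alpha^{-1}+\beta)\Re\ip h{S_P(a)h}.
\]
Consequently,
\begin{equation}\label{eq:Sbd}
 \|S_P(a)\|\leq\alpha^{-1}+\beta\qquad(a\in\cM(\alpha,\beta)).
\end{equation}

\begin{lemma}\label{lem:corr}
For $(a_n)_n$ and $a$ in $\cM(\alpha,\beta)$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $a_n\to a$ in $\tau_P$;
\item[(ii)] for every $e\in\cH$ there are weakly null sequences $(u_n)_n$ in $\ran(P)$ and $(j_n)_n$ in $\ker(P)$ with $a_n(e+u_n)=ae+j_n$;
\item[(iii)] for every $e\in\cH$ there are such sequences with $r_n\coloneqq a_n(e+u_n)-ae-j_n\to0$ in norm.
\end{enumerate}
\end{lemma}
\begin{proof}
As $e$ runs through $\cH$, so does $h\coloneqq Pae+P^\bot e$. If (i) holds, then $w_n\coloneqq(S_P(a_n)-S_P(a))h\wto0$, and \eqref{eq:graph} gives (ii) with $u_n=Pw_n$ and $j_n=P^\bot w_n$. Clearly (ii) implies (iii). If (iii) holds, \eqref{eq:graph} gives
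\[
 S_P(a_n)(h+Pr_n)=S_P(a)h+u_n+j_n+P^\bot r_n.
\]
By \eqref{eq:Sbd}, $S_P(a_n)h\wto S_P(a)h$.
\end{proof}

\begin{proposition}\label{prop:cpt}
The sets $\cM(\alpha,\beta)$ and $\cM_\sa(\alpha,\beta)$ are compact and metrisable under $\tau_P$.
\end{proposition}
\begin{proof}
Closed balls of $\cB(\cH)$ are compact and metrisable in the weak operator topology. For the first set it thus suffices to show that a weak operator limit $S$ of a sequence $(S_P(a_n))_n$, with $a_n\in\cM(\alpha,\beta)$, lies in $S_P[\cM(\alpha,\beta)]$.

For $h\in\cH$ put $E=PSh+P^\bot h$ and $J=Ph+P^\bot Sh$. Then $\Re\ip EJ=\Re\ip h{Sh}$. The same identity holds along the sequence, so $(E,J)$ satisfies \eqref{eq:coer} by weak lower semicontinuity of the norm. Taking $h\in\ran(P)$ shows $\Re S_{00}\geq1/\beta$. Hence $h\mapsto E$ is invertible. The operator $a\colon E\mapsto J$ belongs to $\cM(\alpha,\beta)$, and $S_P(a)=S$ by \eqref{eq:graph}.

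By \eqref{eq:S}, $S_P(a^*)=(P-P^\bot)S_P(a)^*(P-P^\bot)$. So $a\mapsto a^*$ is continuous and $\cM_\sa(\alpha,\beta)$ is closed.
\end{proof}

\section{Compact perturbations of the decomposition}\label{s:comp}

To change the projection, we use the analogue of the $T$-matrix of scattering theory,
\[
 T_P(a)\coloneqq(a-1)(Pa+P^\bot)^{-1}=(P-P^\bot)(1-S_P(a))\qquad(a\in\cM(P)).
\]
The map $T_P$ also induces $\tau_P$. Since $Pa+P^\bot=1+P(a-1)$, we have
\[
 1-DT_P(a)=(Qa+Q^\bot)(Pa+P^\bot)^{-1}.
\]
For $a\in\cM(P)\cap\cM(Q)$ this operator is invertible, and
\begin{equation}\label{eq:T}
 T_Q(a)=T_P(a)(1-DT_P(a))^{-1}.
\end{equation}

\begin{proposition}\label{prop:suff}
The identity map from $(\cM(P)\cap\cM(Q),\tau_P)$ to $(\cM(P)\cap\cM(Q),\tau_Q)$ is sequentially continuous if $D$ is compact. It is continuous if $D$ has finite rank.
\end{proposition}
\begin{proof}
Let $D$ be compact and let $T_n\coloneqq T_P(a_n)\to T\coloneqq T_P(a)$ in the weak operator topology. The sequence $(T_n)_n$ is bounded by the uniform boundedness principle. We argue as in the theory of collectively compact operators \cite{Ans}.

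Suppose that $((1-DT_n)^{-1})_n$ is unbounded. Along a subsequence there are unit vectors $x_n$ with $x_n-DT_nx_n\to0$. As $D$ is compact, a further subsequence of $(x_n)_n$ converges to a unit vector $x$. Then $T_nx_n\wto Tx$, so $x=DTx$. This contradicts the invertibility of $1-DT$.

Thus the inverses are bounded. For $h\in\cH$, the vectors $y_n\coloneqq(1-DT_n)^{-1}h$ and $y\coloneqq(1-DT)^{-1}h$ satisfy
\[
 y_n-y=(1-DT_n)^{-1}D(T_n-T)y\to0.
\]
By \eqref{eq:T}, $T_Q(a_n)h=T_ny_n\wto Ty=T_Q(a)h$.

If $D$ has finite rank, write $D=\iota D_0\iota^*$ with $\iota\colon\ran(D)\hookrightarrow\cH$. For $T=T_P(a)$ and $g,h\in\cH$, formula \eqref{eq:T} becomes
\[
 \ip g{T_Q(a)h}=\ip g{Th}+\ip{\iota^*T^*g}{(1-D_0\iota^*T\iota)^{-1}D_0\iota^*Th}.
\]
The right-hand side is a continuous function of finitely many matrix coefficients of $T$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $D$ is not compact, then there is $(a,b)\in\cL_\sa(P,Q)$ with $a\neq b$.
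\end{proposition}
\begin{proof}
The selfadjoint operator $D$ has a non-zero point in its essential spectrum. So there are unit vectors $v_n\wto0$ with $\|Pv_n\|^2\to\mu_P$, $\|Qv_n\|^2\to\mu_Q$ and $\mu_P\neq\mu_Q$. Fix a unit vector $f$, put $m=(\alpha+\beta)/2$ and $r=(\beta-\alpha)/4$, and define
\[
 a_n\coloneqq m+r\ip{v_n}\cdot f+r\ip f\cdot v_n,\qquad a\coloneqq m-\frac{r^2\mu_P}m\ip f\cdot f.
\]
These operators belong to $\cM_\sa(\alpha,\beta)$. For $e\in\cH$,
\[
 a_n\Bigl(e-\frac rm\ip fe Pv_n\Bigr)-ae-r\ip fe P^\bot v_n\to0.
\]
By Lemma \ref{lem:corr}, $a_n\to a$ in $\tau_P$. The limit in $\tau_Q$ is given by the same formula with $\mu_Q$ in place of $\mu_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(a) The topologies are metrisable, so the criterion follows from Propositions \ref{prop:suff} and \ref{prop:nec}. Two distinct compact Hausdorff topologies on a set are incomparable.

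(b) By (a), the map is well defined and injective. A projection in the Calkin algebra lifts to a selfadjoint operator with essential spectrum in $\{0,1\}$, and hence to the spectral projection of this operator for $(1/2,\infty)$. So the map is onto.

If $\dim\cH_D(\Omega)<\infty$, the Calkin algebra is $\{0\}$. Otherwise identify $\cH_D(\Omega)$ with $\ell_2\oplus\ell_2$. For $\theta\in[0,\pi)$ let $R_\theta$ project onto $\{(h\cos\theta,h\sin\theta);\ h\in\ell_2\}$. Then $(R_\theta-R_{\theta'})^2=\sin^2(\theta-\theta')$, which gives a continuum of classes. There cannot be more, as $\cH_D(\Omega)$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Propositions \ref{prop:suff} and \ref{prop:nec}, it remains to show that $\tau_P\neq\tau_Q$ if $D$ has infinite rank. Fix a unit vector $e$, and let $F$ be a finite-dimensional subspace containing $e$. The compression of $D$ to $(F+\K Pe+\K Qe)^\bot$ is selfadjoint and non-zero. So this space contains a vector $v$ with $\mu\coloneqq\|Qv\|^2-\|Pv\|^2\neq0$. Rescale $v$ so that $1/4\leq|\mu|\leq1/2$ and $\|P^\bot v\|\neq1$. Define $B\colon\K^2\to\cH$ by $B(z_1,z_2)=z_1e+z_2v$, and put
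\[
 \Lambda\coloneqq\begin{pmatrix}0&1\\1&-\|Pv\|^2\end{pmatrix},\qquad a_F\coloneqq1+B\Lambda^{-1}B^*.
\]
For $R\in\{P,Q,1\}$, the matrix
\[
 N_R\coloneqq\Lambda+B^*RB=\begin{pmatrix}\|Re\|^2&1\\1&\|Rv\|^2-\|Pv\|^2\end{pmatrix}
\]
has determinant $-1$, $\mu\|Qe\|^2-1$ and $\|P^\bot v\|^2-1$, respectively. None of these vanishes. Hence $Ra_F+R^\bot=1+RB\Lambda^{-1}B^*$ is invertible in all three cases, which means $a_F\in\cM(P)\cap\cM(Q)$. Moreover, $T_R(a_F)=BN_R^{-1}B^*$. The upper left entries of $N_P^{-1}$ and $N_Q^{-1}$ give
\[
 \ip g{T_P(a_F)h}=0\quad(g,h\in F),\qquad
 |\ip e{T_Q(a_F)e}|=\frac{|\mu|}{|1-\mu\|Qe\|^2|}\geq\frac16.
\]
Order the spaces $F$ by inclusion. Since $T_P(1)=T_Q(1)=0$, the net $(a_F)_F$ converges to $1$ in $\tau_P$ but not in $\tau_Q$.
\end{proof}

\section{Pairs of projections}\label{s:proj}

A \textbf{block} is a Hilbert space with two projections $p,q$ that has, up to unitary equivalence, one of the following forms. For $s\in\{-1,0,1\}$, a block of \textbf{type} $s$ is one-dimensional with $p-q=s$. For $0<s<1$, a block of type $s$ is $\K^2$ with the projections $p$ onto $\K(1,0)$ and $q$ onto $\K(\sqrt{1-s^2},s)$. In the latter case $\sigma(p-q)=\{-s,s\}$.

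\begin{lemma}\label{lem:blocks}
Let $p,q$ be projections in a separable Hilbert space $\cK$. Then $q$ is a norm limit of projections $q_k$ such that $(\cK,p,q_k)$ is an orthogonal sum of at most countably many blocks with types in $\sigma(p-q)$.
\end{lemma}
\begin{proof}
We use Halmos' theorem \cite{Hal}, whose proof by polar decomposition applies to both scalar fields. It states that $\cK$ is the orthogonal sum of four spaces on which $p,q\in\{0,1\}$, and of a space $\cK_0\oplus\cK_0$ on which
\[
 p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 q=\begin{pmatrix}1-Z^2&Z\sqrt{1-Z^2}\\ Z\sqrt{1-Z^2}&Z^2\end{pmatrix}
\]
for a selfadjoint $Z$ with $0\leq Z\leq1$. On this last space, $p-q$ has square $Z^2\oplus Z^2$ and is unitarily equivalent to its negative. So its spectrum there is $\sigma(Z)\cup(-\sigma(Z))$.

Choose Borel functions $\psi_k\colon\sigma(Z)\to\sigma(Z)$ with finitely many values that converge uniformly to the identity. Define $q_k$ by replacing $Z$ with $\psi_k(Z)$. An orthonormal basis of eigenvectors of $\psi_k(Z)$ yields the blocks. An eigenvector for $0$ gives two blocks of type $0$, and an eigenvector for $1$ gives blocks of types $1$ and $-1$.
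\end{proof}

The next lemma places approximate copies of blocks inside $\cH$. Its proof uses the anticommuting pair of operators familiar from \cite{ASS}.

\begin{lemma}\label{lem:embed}
(a) The set $\Sigma\cap(-1,1)$ is symmetric about $0$.

(b) Let $(\cK,p,q)$ be a finite orthogonal sum of blocks with types in $\Sigma\setminus\{0\}$. Let $F\subseteq\cH$ be a finite-dimensional subspace and $\varepsilon>0$. Then there is an isometry $V\colon\cK\to F^\bot$ with $\|PV-Vp\|+\|QV-Vq\|<\varepsilon$.
\end{lemma}
\begin{proof}
Let $s\in\Sigma\setminus\{0\}$ and choose unit vectors $x_n\wto0$ with $(D-s)x_n\to0$. The operator $B\coloneqq1-P-Q$ satisfies $D^2+B^2=1$ and $DB=-BD$. If $|s|<1$, put $c=\sqrt{1-s^2}$ and $y_n\coloneqq c^{-1}Bx_n$. Then $y_n\wto0$ and
\begin{equation}\label{eq:weyl}
 \|y_n\|\to1,\qquad(D+s)y_n\to0,\qquad By_n-cx_n\to0,\qquad\ip{x_n}{y_n}\to0.
\end{equation}
The last relation follows from $2s\ip{x_n}{y_n}=\ip{x_n}{(D+s)y_n}-\ip{(D-s)x_n}{y_n}$. In particular $-s\in\Sigma$, which proves (a).

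For (b) we may treat one block at a time, enlarging $F$ at each step. Consider a block of type $s$. It suffices to find linear maps $V_n\colon\cK\to\cH$ that tend to $0$ in the weak operator topology and satisfy
\[
 V_n^*V_n\to1,\qquad PV_n-V_np\to0,\qquad QV_n-V_nq\to0.
\]
Indeed, projecting onto $F^\bot$ and passing to the isometric factor of the polar decomposition changes $V_n$ by $o(1)$ in norm.

Let $x\in\cK$ be a unit vector with $(p-q)x=sx$, and put $V_nx\coloneqq x_n$. If $s=1$, then $\|Px_n\|^2-\|Qx_n\|^2\to1$. So $P^\bot x_n\to0$ and $Qx_n\to0$, as required. The case $s=-1$ is symmetric. If $0<s<1$, let $y\coloneqq c^{-1}(1-p-q)x$. Then $x,y$ satisfy the relations \eqref{eq:weyl} exactly, with $p,q$ in place of $P,Q$. In particular they form an orthonormal basis. With $V_ny\coloneqq y_n$ we obtain $V_n^*V_n\to1$, $DV_n-V_n(p-q)\to0$ and $BV_n-V_n(1-p-q)\to0$. Adding and subtracting the last two relations finishes the proof.
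\end{proof}

\section{Pairs of limits}\label{s:lim}

Let $A\in\cM(\alpha,\beta;\cH\oplus\cK)$ and let $p$ be a projection in $\cK$. We regard $\ran(p)$ and $\ker(p)$ as subspaces of $\cK$. For $e,g\in\cH$, definition \eqref{eq:Ap} means
\begin{equation}\label{eq:cell}
 (A/p)e=g\iff A(e+u)=g+j\ \text{ for some }u\in\ran(p),\ j\in\ker(p).
\end{equation}
Since $\ip{e+u}{g+j}=\ip eg$, the inequalities \eqref{eq:coer} give
\begin{equation}\label{eq:energy}
 \alpha\|u\|^2\leq\Re\ip eg-\alpha\|e\|^2,\qquad\|j\|^2\leq\beta\Re\ip eg-\|g\|^2.
\end{equation}
In particular $A/p\in\cM(\alpha,\beta)$. By \eqref{eq:Ap}, $A^*/p=(A/p)^*$, and $A/p$ is norm continuous in $(A,p)$.

We call $(\cK,p,q,A)$ a \textbf{model} for $(A/p,A/q)$ if it has the properties listed in Theorem \ref{thm:C}(a). The model is called selfadjoint if $A$ is.

\begin{theorem}\label{thm:model}
A pair belongs to $\cL(P,Q)$ if and only if it has a model. It belongs to $\cL_\sa(P,Q)$ if and only if it has a selfadjoint model.
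\end{theorem}
\begin{proof}
\emph{From a sequence to a model.} Let $a_n\to a$ in $\tau_P$ and $a_n\to b$ in $\tau_Q$. Fix a free ultrafilter $\mathcal U$ on $\N$. Let $\hat\cH$ be the ultrapower of $\cH$, that is, the Hilbert space of bounded sequences with the scalar product $\lim_{\mathcal U}\ip{x_n}{y_n}$, modulo null vectors. The constant sequences form a copy of $\cH$. Its orthogonal complement $\hat\cK$ consists of the sequences that are weakly null along $\mathcal U$.

Every $X\in\cB(\cH)$ acts termwise as an operator $\hat X$, which leaves $\cH$ and $\hat\cK$ invariant. If $X$ is compact, then $\hat X$ vanishes on $\hat\cK$. For real $s\notin\Sigma$, the operator $D-s$ is invertible modulo compact operators. Hence $\sigma(\hat D|_{\hat\cK})\subseteq\Sigma$.

The sequence $(a_n)_n$ acts termwise as an operator $\hat A$. It satisfies \eqref{eq:coer}, and it is selfadjoint if all $a_n$ are. By Lemma \ref{lem:corr}(ii), for $e\in\cH$ there are $u,j\in\hat\cK$ with
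\[
 \hat A(e+u)=ae+j,\qquad\hat Pu=u,\qquad\hat Pj=0.
\]
Let $\cH\oplus\cK$ be the smallest closed subspace that contains $\cH$ and is invariant under $\hat A,\hat A^*,\hat P,\hat Q$. It is separable and reduces these operators. Let $A$ be the restriction of $\hat A$ to it, and put $p=\hat P|_\cK$ and $q=\hat Q|_\cK$. Then $\sigma(p-q)\subseteq\Sigma$. Projecting the displayed equations onto $\cH\oplus\cK$ and using \eqref{eq:cell}, we get $A/p=a$. In the same way $A/q=b$.

\emph{From a model to a sequence.} By metrisability, $\cL(P,Q)$ is the closure of the diagonal of $\cM(\alpha,\beta)^2$ in $\tau_P\times\tau_Q$. It is therefore norm closed, and so is $\cL_\sa(P,Q)$. By Lemma \ref{lem:blocks} we may assume that $(\cK,p,q)$ is a sum of blocks with types in $\Sigma$.

Write $\cK=\cK'\oplus\cK''$, where $\cK''$ is the sum of the blocks of type $0$. Then $p=p'\oplus r$ and $q=q'\oplus r$. The operator $A'\coloneqq A/r$ belongs to $\cM(\alpha,\beta;\cH\oplus\cK')$, and \eqref{eq:cell} gives $A'/p'=A/p$ and $A'/q'=A/q$. So we may also assume that no block has type $0$.

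Let $\cH_n$ be the span of the first $n$ vectors of an orthonormal basis of $\cH$. Let $\cK_n$ be the sum of the first $n$ blocks, or $\cK$ if there are fewer. Apply Lemma \ref{lem:embed}(b) with $\varepsilon=1/n$ to obtain $V_n\colon\cK_n\to\cH_n^\bot$. Let $W_n\colon\cH\oplus\cK\to\cH$ be the identity on $\cH_n$, equal to $V_n$ on $\cK_n$, and zero on $(\cH_n\oplus\cK_n)^\bot$. Then $W_n$ is a partial isometry and $W_n^*W_n\to1$ strongly. For $e\in\cH$ and $x\in\cK$,
\begin{equation}\label{eq:W}
 W_ne\to e,\qquad W_nx\wto0,\qquad PW_nx-W_npx\to0,\qquad QW_nx-W_nqx\to0.
\end{equation}
Define
\[
 a_n\coloneqq W_nAW_n^*+\alpha(1-W_nW_n^*).
\]
This is the orthogonal sum of $\alpha$ and a copy of a compression of $A$. So $a_n\in\cM(\alpha,\beta)$, and $a_n$ is selfadjoint if $A$ is. For $e,g,u,j$ as in \eqref{eq:cell} we have
\[
 a_nW_n(e+u)-W_n(g+j)=W_nA(W_n^*W_n-1)(e+u)\to0.
\]
By \eqref{eq:W}, condition (iii) of Lemma \ref{lem:corr} holds with $u_n=PW_nu$ and $j_n=P^\bot W_nj$. Thus $a_n\to A/p$ in $\tau_P$. Likewise $a_n\to A/q$ in $\tau_Q$.
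\end{proof}

The set $\Sigma$ can be read off from the selfadjoint limits with spectrum in $\{\alpha,\beta\}$.

\begin{theorem}\label{thm:two}
Let $R,R'$ be projections in $\cH$. Then
\[
 \bigl(\alpha+(\beta-\alpha)R,\ \alpha+(\beta-\alpha)R'\bigr)\in\cL(P,Q)\iff\sigma(R-R')\subseteq\Sigma.
\]
\end{theorem}
\begin{proof}
Suppose $\sigma(R-R')\subseteq\Sigma$. Take $\cK=\cH$, $p=R$, $q=R'$ and $A=\begin{psmallmatrix}\alpha&t\\-t&\alpha\end{psmallmatrix}$. Then $\Re A=\alpha$ and $A^*A=\alpha\beta$, so \eqref{eq:coer} holds. Moreover, $A/p=\alpha+t^2\alpha^{-1}R=\alpha+(\beta-\alpha)R$, and similarly for $q$. This is a model for the pair.

Conversely, let $(\cK,p,q,A)$ be a model for the pair. Consider the maps
\[
 N\coloneqq(A-\alpha)|_\cH,\qquad M\coloneqq(\beta A^{-1}-1)|_\cH
\]
from $\cH$ to $\cH\oplus\cK$. For $e\in\ker(R)$ we have $g=\alpha e$ in \eqref{eq:cell}, and \eqref{eq:energy} forces $u=0$. For $e\in\ran(R)$ we have $g=\beta e$, and \eqref{eq:energy} forces $j=0$. Hence
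\begin{equation}\label{eq:NM}
 N\ker(R)\subseteq\ker(p),\qquad M\ran(R)\subseteq\ran(p),
\end{equation}
and the same holds for $R'$ and $q$.

The space $F\coloneqq\overline{\ran}(R-R')$ reduces $R$ and $R'$, because $(R-R')^2$ commutes with both. It lies in the closure of $\ran(R)+\ran(R')$ and in the closure of $\ker(R)+\ker(R')$. So $N$ and $M$ map $F$ into $\cK$.

Let $e\in F$. Applying \eqref{eq:coer} to the pairs $(e,\alpha e+Ne)$ and $(e+Me,\beta e)$ gives
\[
 \|Ne\|\leq t\|e\|,\qquad\|\alpha Me\|\leq t\|e\|.
\]
The non-negative operator $\Re A-\alpha$ has vanishing quadratic form at $e$, so it annihilates $e$. This means $A^*e=\alpha e-Ne$. Therefore
\[
 \beta\|e\|^2=\ip{A^*e}{\beta A^{-1}e}=\alpha\|e\|^2-\ip{Ne}{Me},
\]
that is, $\ip{Ne}{-\alpha Me}=t^2\|e\|^2$. We have equality in the Cauchy--Schwarz inequality, so $Ne=-\alpha Me$ and $\|Ne\|=t\|e\|$.

By \eqref{eq:NM}, the isometry $V\coloneqq t^{-1}N|_F$ satisfies $pV=VR|_F$ and $qV=VR'|_F$. Consequently, $\sigma((R-R')|_F)\subseteq\sigma(p-q)\subseteq\Sigma$. On $F^\bot$ we have $R-R'=0$, and $0\in\Sigma$.
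\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(a) and (b)]
Part (a) is contained in Theorem \ref{thm:model}, and it implies the `if' part of (b). Assume $\cL(P,Q)\subseteq\cL(P',Q')$ and let $s\in\Sigma(P,Q)\setminus\{0\}$. Take a block of type $|s|$ if $|s|<1$, and of type $s$ otherwise. Realise it in a subspace of $\cH$ and extend its projections by zero to $R,R'$. By Lemma \ref{lem:embed}(a), $s\in\sigma(R-R')\subseteq\Sigma(P,Q)$. Applying Theorem \ref{thm:two} first to $P,Q$ and then to $P',Q'$ gives $s\in\Sigma(P',Q')$.
\end{proof}

\section{Selfadjoint coefficients}\label{s:sa}

For $z\in[\alpha,\beta)$ and a projection $p$ put
\[
 \xi(z)\coloneqq\frac{z-\alpha}{\beta-z},\qquad m_p\coloneqq p^\bot+\frac\alpha\beta p.
\]
The inverse function of $\xi$ is $\xi^{-1}(x)=(\alpha+\beta x)/(1+x)$, and $\xi\circ\phi_s=\kappa(s)\xi$. Recall that an increasing fractional linear function is operator monotone on every interval that does not contain its pole.

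\begin{lemma}\label{lem:ratio}
On a block of type $0$, $1$ or $-1$, the operator $m_p^{-1}m_q$ equals $1$, $\kappa(1)$ or $\kappa(1)^{-1}$, respectively. On a block of type $s\in(0,1)$ it has the eigenvalues $\kappa(s)$ and $\kappa(s)^{-1}$.
\end{lemma}
\begin{proof}
The one-dimensional cases are immediate. In the remaining case the determinant is $1$. Since $m_p^{-1}=1+\frac{\beta-\alpha}\alpha p$, $m_q=1-\frac{\beta-\alpha}\beta q$ and $\operatorname{tr}(pq)=1-s^2$, the trace is $2+s^2(\beta-\alpha)^2/(\alpha\beta)$. Now use \eqref{eq:kappa}.
\end{proof}

\begin{lemma}\label{lem:var}
Let $A$ be selfadjoint in $\cH\oplus\cK$ with $\alpha\leq A\leq\beta'<\beta$, and let $p$ be a projection in $\cK$. Then $a\coloneqq A/p$ satisfies $a\leq\beta'$, and
\[
 \ip h{\xi(a)h}=\min_{w\in\cK}\bigl(\ip{h+w}{\xi(A)(h+w)}+\ip w{m_pw}\bigr)\qquad(h\in\cH).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Ap}, $a\leq A_{\cH\cH}\leq\beta'$. Put $e=(\beta-a)^{-1}h$, take $u,j$ from \eqref{eq:cell}, and let $w=\beta u-j$. Then
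\[
 (\beta-A)(e+u)=h+w,\qquad(A-\alpha)(e+u)=\xi(a)h-m_pw.
\]
Hence $\xi(A)(h+w)+m_pw=\xi(a)h$. The $\cK$-component of this identity says that $w$ is a critical point of the convex functional to be minimised. The scalar product with $h+w$ gives the value of the minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(c)]
Write $\kappa_\pm\coloneqq\kappa(\delta_\pm)$.

\emph{Necessity.} Take a selfadjoint model for $(a,b)$. The two inequalities are preserved under norm limits. So we may assume that $A\leq\beta'<\beta$ and, by Lemma \ref{lem:blocks}, that $\cK$ is a sum of blocks with types in $\Sigma$. By Lemma \ref{lem:embed}(a), a type $s\in(0,1)$ satisfies $s\leq\min\{\delta_+,\delta_-\}$. As $\kappa$ is increasing, Lemma \ref{lem:ratio} gives $m_q\leq\kappa_+m_p$ and $m_p\leq\kappa_-m_q$. Since $\xi(A)\geq0$ and $\kappa_\pm\geq1$, Lemma \ref{lem:var} yields
\[
 \xi(b)\leq\kappa_+\xi(a),\qquad\xi(a)\leq\kappa_-\xi(b).
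\]
Apply the operator monotone function $\xi^{-1}$.

\emph{Sufficiency.} Let $a,b$ satisfy the two inequalities. For $\varepsilon>0$ consider
\[
 \chi_\varepsilon(z)\coloneqq\frac{z-\alpha}{\beta-z+\varepsilon(z-\alpha)}\qquad(z\in[\alpha,\beta]).
\]
This function is operator monotone, and it equals $\xi/(1+\varepsilon\xi)$ on $[\alpha,\beta)$. Hence $\chi_\varepsilon\circ\phi_s\leq\kappa(s)\chi_\varepsilon$. The non-negative operators $x\coloneqq\chi_\varepsilon(a)$ and $y\coloneqq\chi_\varepsilon(b)$ therefore satisfy
\[
 \kappa_-^{-1}x\leq y\leq\kappa_+x.
\]
As $\varepsilon\to0$, the function $\xi^{-1}\circ\chi_\varepsilon$ converges uniformly to the identity. Since $\cL_\sa(P,Q)$ is norm closed, it suffices to show that it contains $(\xi^{-1}(x),\xi^{-1}(y))$.

If $\kappa_+=\kappa_-=1$, then $x=y$ and a constant sequence will do. Otherwise put
\[
 x_+\coloneqq\frac{y-\kappa_-^{-1}x}{\kappa_+-\kappa_-^{-1}}\geq0,\qquad
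 x_-\coloneqq\frac{\kappa_+x-y}{\kappa_+-\kappa_-^{-1}}\geq0.
\]
Then $x=x_++x_-$ and $y=\kappa_+x_++\kappa_-^{-1}x_-$. By Lemmas \ref{lem:embed}(a) and \ref{lem:ratio}, there are blocks $\cK_\pm$ with types in $\Sigma$ and vectors $w_\pm\in\cK_\pm$ such that
\[
 \ip{w_\pm}{m_pw_\pm}=1,\qquad\ip{w_\pm}{m_qw_\pm}=\kappa_\pm^{\pm1}.
\]
Let $\cK\coloneqq\cH\otimes(\cK_+\oplus\cK_-)$, with $p$ and $q$ acting on the second factor. Then $\sigma(p-q)\subseteq\Sigma$. The operator
\[
 W\colon\cH\to\cK,\quad h\mapsto x_+^{1/2}h\otimes w_++x_-^{1/2}h\otimes w_-
\]
satisfies $W^*m_pW=x$ and $W^*m_qW=y$.

Let $A$ be equal to $\alpha$ on the graph of $W$ and to $\beta$ on its orthogonal complement. For $h\in\cH$, the vector $h+Wh$ lies in the graph, and $xh-m_pWh$ is orthogonal to the graph. Applying $A$ to their sum gives
\[
 A\bigl((1+x)h+(1-\alpha/\beta)pWh\bigr)=(\alpha+\beta x)h+(\alpha-\beta)p^\bot Wh.
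\]
By \eqref{eq:cell}, $A/p=\xi^{-1}(x)$. In the same way $A/q=\xi^{-1}(y)$. Theorem \ref{thm:model} completes the proof.
\end{proof}

\begin{corollary}\label{cor:sa}
If $\delta$ is the essential norm of $P-Q$, then
\[
 \max_{(a,b)\in\cL_\sa(P,Q)}\|a-b\|=(\beta-\alpha)\frac{\sqrt{\kappa(\delta)}-1}{\sqrt{\kappa(\delta)}+1}.
\]
\end{corollary}
\begin{proof}
With $\kappa=\kappa(\delta)$ and $x=\xi(z)$ we have $\phi_\delta(z)-z=(\beta-\alpha)\bigl(\frac1{1+x}-\frac1{1+\kappa x}\bigr)$. The maximum is taken at $x=\kappa^{-1/2}$ and has the stated value. By Theorem \ref{thm:C}(c), it bounds both $b-a$ and $a-b$ from above. It is attained by the scalar pair $(z,\phi_\delta(z))$ if $\delta=\delta_+$, and by the reversed pair if $\delta=\delta_-$.
\end{proof}

For $\delta=1$ the value is $(\sqrt\beta-\sqrt\alpha)^2$. This is the bound of Shisha and Mond \cite{SM} for the difference of the arithmetic and the harmonic mean.

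\section{The optimal distance of the limits}\label{s:dist}

In this section $\delta$ is the essential norm of $P-Q$.

\begin{proposition}\label{prop:upper}
Every $(a,b)\in\cL(P,Q)$ satisfies $\|a-b\|\leq\Delta(\delta)$.
\end{proposition}
\begin{proof}
Take a model for $(a,b)$. Then $\|p-q\|\leq\delta$. Let $e,f\in\cH$ be unit vectors, and put
\[
 d\coloneqq|\ip e{(b-a)f}|,\qquad z\coloneqq\tfrac12\Re\bigl(\ip e{a^*e}+\ip f{bf}\bigr)\in[\alpha,\beta].
\]
By \eqref{eq:cell}, there are $u\in\ran(p)$, $j\in\ker(p)$, $v\in\ran(q)$ and $k\in\ker(q)$ with
\[
 A^*(e+u)=a^*e+j,\qquad A(f+v)=bf+k.
\]
Computing $\ip{e+u}{A(f+v)}$ in two ways, we obtain
\[
 \ip e{(b-a)f}=\ip jv-\ip uk=\ip j{(q-p)v}+\ip u{(q-p)k}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:d1}
 d^2\leq\delta^2(\|u\|^2+\|v\|^2)(\|j\|^2+\|k\|^2)
 \leq\frac{2\delta^2(z-\alpha)}\alpha\bigl(2\beta z-\|a^*e\|^2-\|bf\|^2\bigr).
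\end{equation}
On the other hand, $d\leq\|(a^*-z)e\|+\|(b-z)f\|$. Hence
\[
 \tfrac12d^2\leq\|(a^*-z)e\|^2+\|(b-z)f\|^2=\|a^*e\|^2+\|bf\|^2-2z^2.
\]
Inserting this into \eqref{eq:d1} yields $\alpha d^2\leq\delta^2(z-\alpha)(4z(\beta-z)-d^2)$. Solving for $d$ gives $d\leq\Delta(\delta)$.
\end{proof}

The bound is attained by a model with a four-dimensional space $\cK$.

\begin{proposition}\label{prop:lower}
If $0<\delta<1$, there is $(a,b)\in\cL(P,Q)$ with $\|a-b\|\geq\Delta(\delta)$.
\end{proposition}
\begin{proof}
\emph{First step: the parameters.} Put $\ell=\beta-\alpha$ and $c=\sqrt{1-\delta^2}$, so that $t^2=\alpha\ell$. For $\nu\geq0$ let
\[
 \lambda\coloneqq\alpha+\nu,\qquad\rho\coloneqq\ell+\nu,\qquad\omega\coloneqq\nu(\beta+\nu).
\]
The quotient $\alpha(\rho^2-4\omega)/(\lambda\rho^2)$ equals $1$ at $\nu=0$ and is negative for large $\nu$. Fix $\nu>0$ at which it equals $\delta^2$. Put $d\coloneqq\sqrt{\rho^2-4\omega}$ and $g_\pm\coloneqq(\rho\pm d)/2>0$. Then $g_++g_-=\rho$, $g_+g_-=\omega$, and
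\begin{equation}\label{eq:ids}
 \lambda\rho-\omega=\alpha\ell,\qquad\alpha d^2=\delta^2\lambda\rho^2,\qquad
 c^2\lambda\rho^2=\lambda\rho^2-\alpha d^2=\nu(\rho+2\alpha)^2.
\end{equation}
Comparing coefficients with the help of \eqref{eq:ids}, we find
\[
 \frac{d^2}{4\delta^2}(\alpha+\delta^2g)-(g+\alpha)g(\ell-g)=\Bigl(g-\frac\rho2\Bigr)^2(g+\lambda)\qquad(g\in\R).
\]
The right-hand side is non-negative for $g=z-\alpha\geq0$. Hence $\Delta(\delta)\leq d$. We construct a pair at distance at least $d$.

\emph{Second step: the correctors.} Let $\cK=\K^2\oplus\K^2$. Let $p$ project onto $\{(\eta,0);\ \eta\in\K^2\}$, and $q$ onto $\{(c\eta,\delta\eta);\ \eta\in\K^2\}$. Then $\sigma(p-q)=\{-\delta,\delta\}\subseteq\Sigma$ by Lemma \ref{lem:embed}(a). Since $\nu\lambda\leq\omega=g_+g_-$, there are $\eta_\pm\in\R^2$ with $\|\eta_\pm\|^2=g_\pm$ and $\ip{\eta_-}{\eta_+}=-\sqrt{\nu\lambda}$. Define
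\begin{align*}
 u&\coloneqq\alpha^{-1/2}(\eta_-,0)\in\ran(p),& j&\coloneqq\lambda^{1/2}(0,\eta_+)\in\ker(p),\\
 v&\coloneqq\alpha^{-1/2}(c\eta_+,\delta\eta_+)\in\ran(q),& k&\coloneqq\lambda^{1/2}(-\delta\eta_-,c\eta_-)\in\ker(q).
\end{align*}
By \eqref{eq:ids}, $\gamma\coloneqq c\sqrt{\nu\lambda}=\nu(\rho+2\alpha)/\rho$ and $\delta\sqrt{\lambda/\alpha}=d/\rho$. Thus
\[
 \ip uv=-\frac\gamma\alpha,\qquad\ip jk=-\lambda\gamma,\qquad\ip jv=\frac{dg_+}\rho,\qquad\ip uk=-\frac{dg_-}\rho.
\]
Fix a unit vector $e\in\cH$. In the real space $\R e\oplus\R^4$ consider
\[
 E_-\coloneqq e+u,\quad E_+\coloneqq e+v,\quad Y_-\coloneqq-g_-e+\alpha u-j,\quad Y_+\coloneqq g_+e-\alpha v+k.
\]
Then $\ip{E_\pm}{Y_\pm}=0$ and
\[
 \ip{E_-}{Y_+}+\ip{Y_-}{E_+}=g_+-g_-+\ip uk-\ip jv=0.
\]
Using $g_\pm^2=\rho g_\pm-\omega$ and \eqref{eq:ids}, we also get
\begin{align*}
 \|Y_\pm\|^2&=g_\pm^2+\alpha g_\pm+\lambda g_\mp=\ell(g_\pm+\alpha)=t^2\|E_\pm\|^2,\\
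 \ip{Y_-}{Y_+}-t^2\ip{E_-}{E_+}&=\Bigl(-\omega+\alpha\gamma+\frac{\alpha d^2}\rho+\lambda\gamma\Bigr)-(\alpha\ell-\ell\gamma)\\
 &=\gamma(\rho+2\alpha)-\frac{\lambda\rho^2-\alpha d^2}\rho=0.
\end{align*}
So $B_0E_\pm\coloneqq Y_\pm$ defines a linear map on the real span $F$ of $E_-$ and $E_+$. It satisfies $\|B_0x\|=t\|x\|$ and $\ip x{B_0y}=-\ip{B_0x}y$ for $x,y\in F$.

\emph{Third step: the model.} The last two properties imply
\[
 \|B_0x-t^2y\|=t\|x+B_0y\|\qquad(x,y\in F).
\]
Hence $B(x+B_0y)\coloneqq B_0x-t^2y$ is a well-defined operator on $F+B_0F$ that extends $B_0$. The operator $t^{-1}B$ is isometric with square $-1$, so $B^*=-B$. Complexify $B$ if $\K=\C$, and extend it by zero to $\cH\oplus\cK$.

Put $A\coloneqq\alpha+B$. Then $\Re A=\alpha$ and $A^*A=\alpha^2+B^*B\leq\alpha\beta$, so \eqref{eq:coer} holds. Finally,
\[
 A^*(e+u)=\alpha E_--Y_-=(\alpha+g_-)e+j,\qquad A(e+v)=\alpha E_++Y_+=(\alpha+g_+)e+k.
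\]
The pair $(a,b)\coloneqq(A/p,A/q)$ lies in $\cL(P,Q)$ by Theorem \ref{thm:model}. By \eqref{eq:cell}, $a^*e=(\alpha+g_-)e$ and $be=(\alpha+g_+)e$. Therefore $\ip e{(b-a)e}=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The upper bound is Proposition \ref{prop:upper}. It is attained trivially for $\delta=0$, and by Proposition \ref{prop:lower} for $0<\delta<1$. If $\delta=1$, then $1\in\Sigma$ or $-1\in\Sigma$. By Theorem \ref{thm:two}, $(\beta,\alpha)$ or $(\alpha,\beta)$ belongs to $\cL(P,Q)$, and $\Delta(1)=\beta-\alpha$.
\end{proof}

\section{Examples and electrostatics}\label{s:ex}

The domain with infinitely many harmonic Dirichlet fields in \cite[Example 6.5]{W22} is unbounded and disconnected. As Theorem \ref{thm:A} needs no closed ranges, bounded connected examples are easy to give.

\begin{example}
From an open ball $U\subseteq\R^3$ remove a sequence of pairwise disjoint closed balls contained in $U$, with centres $x_k$, that accumulate only at one point of $\partial U$. Call the result $\Omega$. Let $\chi_k\in C_c^\infty(U)$ equal $1$ near the $k$-th ball and $0$ near the others. Then $\nabla\chi_k\in\ker(\curl^*)=\fg\oplus\cH_D(\Omega)$. The fields $F_l\coloneqq\nabla|\cdot-x_l|^{-1}$ belong to $\ker(\dive)=\fg^\bot$, and $\ip{\nabla\chi_k}{F_l}=4\pi\chi_k(x_l)$. So the $\nabla\chi_k$ are linearly independent modulo $\fg$. Hence $\dim\cH_D(\Omega)=\infty$, and $\Omega$ has a continuum of nonlocal $H$-topologies.
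\end{example}

\begin{example}[nested subspaces]\label{ex:nested}
Let $P-Q$ be a projection of infinite rank. Then $\Sigma=\{0,1\}$. By Theorem \ref{thm:two}, some sequence in $\cM(\alpha,\beta)$ converges to $\beta$ in $\tau_P$ and to $\alpha$ in $\tau_Q$. By Theorem \ref{thm:C}(c), $\cL_\sa(P,Q)$ consists of the pairs in $\cM_\sa(\alpha,\beta)^2$ with
\[
 a\leq b\leq\alpha+\beta-\alpha\beta a^{-1}.
\]
This applies to $P=\pi_\fc^\bot$ and $Q=\pi_\fg$ whenever $\dim\cH_D(\Omega)=\infty$. For bounded $\Omega$ it also compares Neumann and Dirichlet conditions. Here $P$ projects onto the closure of $\grad[H^1(\Omega)]$ and $Q=\pi_\fg$. The range of $P-Q$ contains the gradients of all harmonic polynomials.
\end{example}

\begin{example}[terms of lower order]
Let $\Omega$ be bounded and $w\in L_\infty(\Omega)^3$. By Rellich's theorem, $K\colon H_0^1(\Omega)\to L_2(\Omega)^3$, $u\mapsto uw$, is compact. So $\gradc+K$ has closed range, as $\gradc$ is bounded below. Let $Q$ project onto this range and let $P=\pi_\fg$. The identities $Q^\bot\gradc=-Q^\bot K$ and $P^\bot(\gradc+K)=P^\bot K$ show that $Q^\bot P$ and $P^\bot Q$ are compact. Hence so is $P-Q=PQ^\bot-P^\bot Q$, and $\tau_P=\tau_Q$ on $\cM(\alpha,\beta)$.
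\end{example}

We turn to electrostatics. For $\varepsilon\in\cM(\alpha,\beta)$ and data $f\in\fg$, $g\in\fc$, $x\in\cH_D(\Omega)$, define the \textbf{electrostatic field} $E\coloneqq E'+E''$ by the uniquely solvable equations
\begin{equation}\label{eq:estat}
 (\pi_\fg\varepsilon+\pi_\fg^\bot)E'=f+x,\qquad(\pi_\fc^\bot\varepsilon+\pi_\fc)E''=g.
\end{equation}
Then $\pi_\fg\varepsilon E=f$ and $\pi_\fc E=g$. These two equations prescribe $\dive\varepsilon E$ and the curl of $E$ under the electric boundary condition, while $x$ fixes the harmonic part. In the setting of \cite{W22}, the field $E$ is the solution given by Theorem 4.3 and Remark 4.5 of that paper, with the first two data identified with elements of $\fg$ and $\fc$.

\begin{corollary}
Let $\Omega\subseteq\R^3$ be non-empty and open, and let $\tau\in\fT$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\dim\cH_D(\Omega)<\infty$;
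\item[(ii)] whenever $\varepsilon_n\to\varepsilon$ in $\tau$, the corresponding electrostatic fields satisfy $E_n\wto E$ and $\varepsilon_nE_n\wto\varepsilon E$ for all data.
\end{enumerate}
In this case also $\ip{\varepsilon_nE_n}{E_n}\to\ip{\varepsilon E}E$.
\end{corollary}
\begin{proof}
Assume (i). By Theorem \ref{thm:A}, $\varepsilon_n\to\varepsilon$ in both $\tau_{\pi_\fg}$ and $\tau_{\pi_\fc^\bot}$. So (ii) follows from \eqref{eq:estat} and \eqref{eq:graph}. The energy equals $\ip f{E_n}+\ip{\varepsilon_nE_n}{g+\pi_DE_n}$. It converges to $\ip{\varepsilon E}E$ because $\pi_DE_n\to\pi_DE$ in norm.

Assume that (i) fails, and let $\tau=\tau_P$. One of the projections $P-\pi_\fg$ and $\pi_\fc^\bot-P$ has infinite rank. In the first case, Example \ref{ex:nested} gives a sequence with $\varepsilon_n\to\beta$ in $\tau$ and $\varepsilon_n\to\alpha$ in $\tau_{\pi_\fg}$. For $f\neq0$ and $g=x=0$ we get $E_n\wto f/\alpha$, whereas $E=f/\beta$. In the second case there is a sequence with $\varepsilon_n\to\alpha$ in $\tau$ and $\varepsilon_n\to\beta$ in $\tau_{\pi_\fc^\bot}$. For $g\neq0$ and $f=x=0$ we get $\varepsilon_nE_n\wto\beta g$, whereas $\varepsilon E=\alpha g$.
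\end{proof}

\section{Conclusion}

On uniformly coercive coefficients, the relation between two Schur topologies is governed by the essential spectrum of the difference of the projections. The topologies agree exactly when this set is $\{0\}$. Its largest modulus gives the optimal distance of the limits. Its positive and negative extremes give all pairs of limits of selfadjoint sequences. Together with $0$, the whole set is a complete invariant for the pairs of limits of general sequences.

For non-selfadjoint coefficients our description of these pairs uses a model. We have not obtained a closed system of inequalities like that in Theorem \ref{thm:C}(c). By Theorem \ref{thm:C}(b), any such system would have to depend on all of $\Sigma(P,Q)$.

\end{document}
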